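\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A criterion for certain extinction of branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when a branching process with finitely many types in an i.i.d. random environment dies out with probability one. The offspring laws are arbitrary: the mean matrices may have zero or infinite entries, and no moment condition is imposed. Up to two elementary reductions, the process survives if and only if its growth exponent $\gamma$ is positive and an integral test rules out sudden extinction. On survival, $n^{-1}\log|Z_n|\to\gamma$. This extends the Smith--Wilkinson theorem to any number of types and removes its integrability assumption.
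\end{abstract}

{\small \emph{Key words and phrases.} Multitype branching process, random environment, extinction criterion, sudden extinction, Lyapunov exponent, capacity\newline
\emph{MSC 2020 subject classifications.} Primary 60J80, Secondary 60K37, 60J45}

\section{Introduction and main results}

Branching processes in random environment (BPRE) go back to Smith and Wilkinson \cite{SW}. We work with particles of types $I:=\{1,\dots,d\}$, $d\ge1$. Let $f=(f^1,\dots,f^d)$ be a random tuple of generating functions of probability measures on $\mathbb{N}_0^d$, and let the \emph{environment} $\Pi=(f_1,f_2,\dots)$ consist of independent copies of $f$. We call $f_n$ the $n$th \emph{step}. Given $\Pi$, particles reproduce independently, and the offspring vector of a type $i$ particle in generation $n-1$ has generating function $f_n^i$. The vector $Z_n$ counts the particles of each type in generation $n$, and $|Z_n|$ is their total number. We write $\PP_i$ if $Z_0$ is the unit vector $e_i$, and $\PP_{\one}$ if $Z_0=\one:=(1,\dots,1)$. Put
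\[
T:=\min\{n:Z_n=0\}.
\]
The process \emph{survives} if $\PP_i(T=\infty)>0$ for some $i$.

Let $M$ and $M_n$ be the mean matrices of $f$ and $f_n$, with entries in $[0,\infty]$, and let $M_{m,n}:=M_{m+1}\cdots M_n$, where $0\cdot\infty:=0$. We use the maximum norm for vectors and the largest row sum for matrices. If $\EE\log^+\|M\|<\infty$, then by the Furstenberg--Kesten theorem \cite{FK} the limit
\[
\gamma:=\lim_{n\to\infty}n^{-1}\log\|M_{0,n}\|\in[-\infty,\infty)
\]
exists and is constant a.s. If $\EE\log^+\|M\|=\infty$, we put $\gamma:=+\infty$. This is only a convention, since the products may then still tend to zero.

For $d=1$ and $\EE|\log M|<\infty$ it is known from \cite{Sm,SW} that a non-degenerate process survives if and only if
\begin{equation}
\EE\log M>0\qquad\text{and}\qquad \EE|\log(1-f(0))|<\infty. \label{SWcond}
\end{equation}
The second condition says that a growing population is not bound to be destroyed by a single bad step. Such \emph{sudden extinction} also governs the way critical processes die. Given $T=n+1$, it occurs for the heavy-tailed environments of Vatutin and Wachtel \cite{VW}. B\"oinghoff, Dyakonova, Kersting and Vatutin \cite{BDKV} showed that it does not occur in their fractional-linear model with finite variance. Here we study its role in the prior question of whether $T$ is finite at all.

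For $d\ge2$ this question was taken up by Athreya and Karlin \cite{AK}, Weissner \cite{We}, Kaplan \cite{Ka} and Tanny \cite{Ta}; see also \cite{KV,VD}. These authors show that the sign of $\gamma$ decides. They assume that all products of a fixed number of mean matrices are strictly positive, and add regularity conditions such as bounded second moments or Tanny's stability condition. Orgov\'anyi and Simon \cite{OS} relax positivity to uniformly allowable matrices with one strictly positive product, keeping a second moment bound. Several of these results allow stationary ergodic environments, which we do not consider. For $d=1$, Coffey and Tanny \cite{CT} characterize survival of supercritical processes by the existence of a suitable random truncation. Alsmeyer \cite{Al} classifies the fractional-linear case without moment assumptions, using the Goldie--Maller theorem on perpetuities \cite{GM}.

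To our knowledge, no exact counterpart of (\ref{SWcond}) has been available for $d\ge2$, nor for $d=1$ with general offspring laws and $\EE\log^+M=\infty$. We give one criterion that covers all cases. It is stated under two normalizations.

\textbf{Assumption A1.} For all $i,j\in I$ there is an $n\ge1$ with $\PP(M_{0,n}(i,j)>0)>0$.

\textbf{Assumption A2.} $\PP_{\one}(T<\infty)>0$.

Neither restricts generality. If A2 fails, the process survives trivially. If A1 fails, split $I$ into communicating classes, and for each class discard the children born outside it. An infinite line of descent eventually stays in one class. Hence $\PP_i(T=\infty)>0$ if and only if the process of some class accessible from $i$ survives, and only classes satisfying A1 can do so. Under A1, survival means that $\PP_i(T=\infty)>0$ for every $i$.

The criterion involves a random variable $Y$ and a function $C$. Call $R\subset I$ a \emph{row} if, for some $i$ and $n\ge0$, it is with positive probability the support of the $i$th row of $M_{0,n}$. Fix a row $A$ of the largest cardinality. Thus $A=I$ as soon as some product has a strictly positive row with positive probability. Let
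\[
N:=2^d-1,\qquad Y:=-\log\max_{i\in A}\PP_i(T>N\,|\,\Pi)\in[0,\infty].
\]
For $d=1$ this is $-\log(1-f(0))$. Next put $F(u):=\one-f(\one-u)$ for $u\in[0,1]^d$, and
\[
D(x):=\big(x+\log\|F(e^{-x}\one)\|\big)^+,\qquad \alpha(x):=\EE\max(1,D(x)),\qquad x\ge0.
\]
The quantity $D(x)$ is a truncated version of $\log^+\|M\|$. For integers $1\le a\le b$ let
\[
K(a,b)=K(b,a):=\PP\big(D(b)\ge b-a\big),
\]
and let $C(n)$ be the capacity of $\{1,\dots,n\}$ in this kernel:
\[
\frac1{C(n)}:=\min\Big\{\sum_{a,b=1}^nK(a,b)\mu_a\mu_b:\ \mu_a\ge0,\ \sum_{a=1}^n\mu_a=1\Big\}.
\]
We set $C(0):=0$, $C(y):=C(\lceil y\rceil)$ and $C(\infty):=\infty$. The function $C$ depends only on the law of one step. Lemma \ref{LV} below shows that
\begin{equation}
\frac{n}{3\alpha(n)}\le C(n)\le\sum_{b=1}^n\frac1{\alpha(b)}. \label{bounds}
\end{equation}

\begin{theorem}\label{Tmain}
Under A1 and A2 the process survives if and only if
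\begin{equation}
\gamma>0\qquad\text{and}\qquad \EE\,C(Y)<\infty. \label{crit}
\end{equation}
\end{theorem}

Informally, $e^Y$ is the size of a population that the next $N$ steps are able to destroy, and $C(y)$ is the time needed to grow to size $e^y$ when all setbacks are ignored. So $\EE\,C(Y)$ counts the occasions for sudden extinction met by a growing population.

Denote by $p_c$ the critical probability of Bernoulli bond percolation on the family tree.

\begin{theorem}\label{Tgrowth}
Under A1 and (\ref{crit}), for every $i$, $\PP_i$-a.s. on $\{T=\infty\}$,
\[
\lim_{n\to\infty}n^{-1}\log|Z_n|=\gamma\qquad\text{and}\qquad p_c=e^{-\gamma}.
\]
\end{theorem}

In the main cases the test is explicit.

\begin{corollary}\label{Cor}
Let A1 and A2 hold.

(i) If $\EE\log^+\|M\|<\infty$, the process survives if and only if $\gamma>0$ and $\EE Y<\infty$.

(ii) If $\alpha$ is unbounded and regularly varying with index less than $1$, the process survives if and only if $Y<\infty$ a.s. and $\EE[Y/\alpha(Y)]<\infty$.

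(iii) Let $\pi_k:=\max_i\PP_i(|Z_1|\ge k\,|\,\Pi)$. Suppose there are constants $c>0$ and $\lambda_1,\lambda_2\in(0,1)$ such that a.s. $\pi_k\le ck^{-\lambda_1}$ for all $k\ge1$, and with positive probability $\pi_k\ge c^{-1}k^{-\lambda_2}$ for all $k\ge1$. Then the process survives if and only if $\EE\log^+Y<\infty$.
\end{corollary}

Part (i) is the multitype form of (\ref{SWcond}). Part (ii) has the shape of Erickson's test for random walks \cite{Er}. The examples in Section \ref{Sex} show that several generations must be inspected even when $M$ is nonrandom and strictly positive, that $A$ cannot be replaced by $I$, and that for $d=1$ the law of $(M,f(0))$ does not determine survival. Since zero entries are unrestricted, environments driven by a finite Markov chain are covered too: write the chain as an iteration of i.i.d. random maps and append its state to the type of each particle.

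The proofs combine the dual process of \cite{SW} with a Lyapunov function built from $C$ and a regeneration scheme for the supports of the products $M_{0,n}$. The use of maximal rows is borrowed from automata theory \cite{BPR}. Particles with infinite progeny are used as in \cite{Ta}, and percolation on trees as in \cite{Ly}.

\section{Auxiliary results}

Assumption A1 is in force from now on. Let $F_n$ and $D_n$ be the functions $F$ and $D$ of the step $f_n$. Let $F_{m,n}:=F_{m+1}\circ\dots\circ F_n$, with $F_{n,n}$ the identity. If each type $j$ particle of generation $n$ is marked independently with probability $u^j$, then $F^i_{0,n}(u)$ is the conditional probability, given $\Pi$, that a type $i$ ancestor has a marked descendant. In particular $F_{0,n}^i(\one)=\PP_i(T>n\,|\,\Pi)$.

The map $F$ is continuous, monotone, and concave along rays from the origin. Together with the union bound this gives, for $0<\lambda\le1$,
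\begin{equation}
F(\lambda u)\ge\lambda F(u),\qquad F^i(u)\le\sum_jF^i(u^je_j),\qquad \lambda^{-1}F(\lambda u)\uparrow Mu\ \text{ as }\lambda\downarrow0. \label{basic}
\end{equation}
The same holds for $F_{m,n}$ and $M_{m,n}$. It follows that both $D(x)$ and $x-D(x)$ are nonnegative and nondecreasing, and that $D(x)\uparrow\log^+\|M\|$ as $x\to\infty$. So $\alpha$ is nondecreasing, and it is bounded exactly when $\gamma<\infty$.

Put $J(b):=1+\lfloor D(b)\rfloor$ and define $V$ on the integers by
\[
V(b):=0\quad(b\le0),\qquad V(b):=1+\EE V(b-J(b))\quad(b\ge1).
\]
Thus $V(b)$ is the mean number of steps in which the chain $b\mapsto b-J(b)$ leaves the positive integers. For real $x$ let $V(x):=V(\lceil x\rceil)$, and let $v_a:=V(a)-V(a-1)$.

The next lemma identifies $V$ with $C$ up to a factor $2$, in the spirit of \cite{BPP}. The upper bound for $V$ is that of Karp, Upfal and Wigderson \cite{KUW}.

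\begin{lemma}\label{LV}
(a) $V$ is nondecreasing, and $V(x+y)\le V(x)+V(y)$ for $x\in\mathbb{R}$, $y\ge0$.

(b) $V(n)/2\le C(n)\le V(n)\le\sum_{b=1}^n1/\alpha(b)$, and (\ref{bounds}) holds.

(c) $\EE[V(x)-V(x-D(x))]\le1$ for $x\ge0$.

(d) $\EE[V(z)-V(z-D(x)-1)]\ge1$ for $0<z\le x-1$.
\end{lemma}

\textbf{Proof.} (a) It suffices to treat integer arguments. Both $J(b)$ and $b-J(b)=\lceil b-D(b)\rceil-1$ are nondecreasing in $b$. The second fact gives monotonicity of $V$ by induction. Fix $a\ge0$. The inequality $V(a+b)\le V(a)+V(b)$ is clear for $b\le0$. For $b\ge1$, induction on $b$ gives
\[
V(a+b)\le1+\EE V(a+b-J(b))\le1+V(a)+\EE V(b-J(b))=V(a)+V(b).
\]

(b) For $1\le a\le b$ we have $\PP(b-J(b)<a)=K(a,b)$. So the definition of $V$ reads
\begin{equation}
\sum_{a=1}^bv_aK(a,b)=1,\qquad b\ge1. \label{volterra}
\end{equation}
By (\ref{volterra}) the measure $\mu_a=v_a/V(n)$ has energy at most $2/V(n)$, whence $C(n)\ge V(n)/2$.

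Now let $\mu$ be a minimizer. The first-order condition gives $\sum_bK(a,b)\mu_b=1/C(n)$ for $a$ in the support of $\mu$. For general $a$, let $a'$ be the first point of the support with $a'\ge a$. Since $K(a,b)\le K(a',b)$ for $b\ge a'$, we get $\sum_{b\ge a}K(a,b)\mu_b\le1/C(n)$. If there is no such $a'$, the sum vanishes. Integrating (\ref{volterra}) against $\mu$ yields $1\le V(n)/C(n)$.

Let $U(b):=\sum_{1\le a\le b}1/\alpha(a)$. As $\min(J(b),b)\ge\max(1,D(b))$, we have $\EE[U(b)-U(b-J(b))]\ge1$ for $b\ge1$, and $V\le U$ follows by induction. Finally, $\sum_{a<b}K(a,b)\le\EE D(b)$, so the uniform measure has energy at most $3\alpha(n)/n$.

(c), (d) For $z>0$ and $b=\lceil z\rceil$ we have $\EE[V(z)-V(z-J(b))]=1$. For (c) take $z=x$ and use $D(x)\le J(b)$; the case $x=0$ is trivial. For (d) use $b\le x$, which gives $J(b)\le D(x)+1$. $\square$

For $u\in[0,1]^d$ put
\[
\Delta_n(u):=\sum_{j:\,u^j>0}\Big[V(-\log u^j)-V\big(-\log u^j-D_n(-\log u^j)\big)\Big]\ge0.
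\]
By (c), $\EE\Delta_n(u)\le d$ whenever $u$ is independent of $f_n$. If $\|F_n(e^{-x}\one)\|\ge e^{-y}$, then $x-D_n(x)\le y$. Hence, if $e^{-x}>0$ is one of the coordinates of $u$,
\begin{equation}
\|F_n(e^{-x}\one)\|\ge e^{-y}\quad\Longrightarrow\quad V(x)\le V(y)+\Delta_n(u). \label{step}
\end{equation}

We turn to the supports of the mean matrices. The \emph{pattern} of a step is the $0$--$1$ matrix showing the nonzero entries of its mean matrix. A \emph{word} is a finite sequence of patterns, each of which has positive probability. For $R\subset I$ and a nonnegative matrix $B$ let
\[
RB:=\{j:B(i,j)>0\text{ for some }i\in R\}.
\]
Words act on sets letter by letter. The rows are the sets $\{i\}w$, where $w$ is a possibly empty word, and the image of a row under a word is a row.

\begin{lemma}\label{Lword}
(a) For each $j\in I$ there is a nonempty word $w_j$ such that $Rw_j=A$ for every row $R\ni j$.

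(b) There is a nonempty word $w_*$ such that $Aw_*=A$ and $\{j\}w_*\in\{A,\emptyset\}$ for all $j\in A$.

(c) If $B_1,\dots,B_n$ are any $0$--$1$ matrices with $AB_1\cdots B_n=\emptyset$, then $AB_{k_1}\cdots B_{k_q}=\emptyset$ for some $k_1<\dots<k_q$ with $1\le q\le N$.

(d) If $Y<\infty$ a.s., then $Aw\ne\emptyset$ for every word $w$. Otherwise the process does not survive.
\end{lemma}

\textbf{Proof.} (a) Write $A=\{i\}w$. By A1 there is a nonempty word $w'$ with $i\in\{j\}w'$. Put $w_j:=w'w$. Then $Rw_j$ is a row containing $A$, so it equals $A$ by maximality.

(b) Start with the empty word $w$ and treat the types $j\in A$ in turn, keeping $Aw=A$. If $\{j\}w=\emptyset$, do nothing. Otherwise choose $l\in\{j\}w\subset A$ and replace $w$ by $ww_l$. By (a), both $\{j\}w$ and $A$ are mapped onto $A$ by $w_l$. The image of each type treated earlier remains $A$ or $\emptyset$.

(c) Take a shortest such subsequence. The $q+1$ successive images of $A$ along it are distinct, since otherwise a loop could be removed. Thus $q+1\le2^d$.

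(d) We have $Y=\infty$ exactly when $AM_{0,N}=\emptyset$. So the first claim follows from (c). If $Aw=\emptyset$ for some $w$, then by (a) every row is mapped to $\emptyset$ by some word. Annihilate $\{1\}$, then the image of $\{2\}$, and so on. This gives a word that annihilates $I$, and that word a.s. occurs in $\Pi$. $\square$

Put $R_n:=AM_{0,n}$. If $Y<\infty$ a.s., then $(R_n)$ is a Markov chain on the nonempty rows, and $A$ is accessible from each of its states.

Give the edge $(i,j)$ at step $k$ the \emph{cost} $\chi_k(i,j):=-\log F_k^i(e_j)$. The cost is finite if and only if $M_k(i,j)>0$. By (\ref{basic}), for every path of types $i_m,\dots,i_n$ and $0\le\lambda\le1$,
\begin{equation}
F_{m,n}^{i_m}(\lambda e_{i_n})\ge\lambda\exp\Big\{-\sum_{k=m+1}^n\chi_k(i_{k-1},i_k)\Big\}. \label{path}
\end{equation}
Define the nondecreasing sequence of \emph{bottlenecks}
\[
\beta_n:=\min_{i_0\in A,\ i_1,\dots,i_n\in I}\ \max_{1\le k\le n}\chi_k(i_{k-1},i_k).
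\]
If $B_k^y$ is the $0$--$1$ matrix of the edges with cost at most $y$ at step $k$, then
\begin{equation}
\{\beta_n>y\}=\{AB_1^y\cdots B_n^y=\emptyset\}. \label{cut}
\end{equation}

\begin{lemma}\label{Lbottle}
Let $Y<\infty$ a.s. Then $\EE V(Y)<\infty$ if and only if $\EE V(\beta_N)<\infty$.
\end{lemma}

\textbf{Proof.} By (\ref{path}), $Y\le N\beta_N$, so $V(Y)\le NV(\beta_N)$.

For the converse let $q_k:=F_{k,N}(\one)$, which is independent of $f_k$. Choose $i_0\in A$ with $q_0^{i_0}=e^{-Y}$. By (\ref{basic}) we can choose $i_1,\dots,i_N$ successively so that
\[
q_{k-1}^{i_{k-1}}\le d\,F_k^{i_{k-1}}\big(q_k^{i_k}e_{i_k}\big).
\]
The numbers $z_k:=-\log q_k^{i_k}$ are then finite, and $\chi_k(i_{k-1},i_k)\le z_{k-1}+\log d$. Moreover, (\ref{step}) gives
\[
V(z_k)\le V(z_{k-1})+V(\log d)+\Delta_k(q_k).
\]
Therefore $V(\beta_N)\le V(Y)+NV(\log d)+\sum_{k=1}^N\Delta_k(q_k)$, and the last sum has mean at most $Nd$. $\square$

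\section{Certain extinction}

In this section we show that both conditions in (\ref{crit}) are necessary. Let
\[
u_n:=\lim_{m\to\infty}F_{n,m}(\one).
\]
Given $\Pi$, the coordinate $u_n^j$ is the probability that a type $j$ particle of generation $n$ has infinite progeny. The vector $u_n$ is a fixed function of $f_{n+1},f_{n+2},\dots$, and $u_{n-1}=F_n(u_n)$.

\begin{lemma}\label{Lnec1}
If the process survives, then $\EE\,C(Y)<\infty$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{Lword}(d), $Y<\infty$ a.s. Put
\[
x_n:=-\log\max_{j\in R_n}u_n^j.
\]
The event $\{x_0<\infty\}$ has positive probability. For $i\in R_{n-1}$ the value $F_n^i(u)$ depends only on the coordinates of $u$ in $R_n$. Hence $e^{-x_{n-1}}\le\|F_n(e^{-x_n}\one)\|$. On $\{x_0<\infty\}$ all $x_n$ are therefore finite, and (\ref{step}) gives
\[
V(x_n)\le V(x_0)+\sum_{k=1}^n\Delta_k(u_k).
\]
The summands form a stationary ergodic sequence with mean at most $d$. So $\limsup V(x_n)/n\le d$ a.s. on this event.

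Let $\rho_0:=0$ and $\rho_{k+1}:=\min\{n\ge\rho_k+N:R_n=A\}$. These stopping times have i.i.d. increments with finite mean. Let $Y_k$ be the variable $Y$ computed from the $N$ steps following $\rho_k$. The $Y_k$ are independent copies of $Y$, and $Y_k\le x_{\rho_k}$. Thus $\limsup V(Y_k)/k<\infty$ with positive probability. By the Borel--Cantelli lemma this forces $\EE V(Y)<\infty$, and $C\le V$. $\square$

\begin{lemma}\label{Lnec2}
If A2 holds and the process survives, then $\gamma>0$.
\end{lemma}

\textbf{Proof.} We may assume that $\EE\log^+\|M\|<\infty$. Let $\zeta_n$ be the number of particles in generation $n$ with infinite progeny. The sequence $\zeta_n$ is nondecreasing, $\{\zeta_n\ge1\}=\{T=\infty\}$, and
\begin{equation}
(M_{0,n}u_n)^i-u_0^i=\EE_i[(\zeta_n-1)^+\,|\,\Pi]\ge0. \label{gap}
\end{equation}
Let $G_0$ be the set of types $i$ with $u_0^i>0$ and $\PP_i(\zeta_n\ge2\,|\,\Pi)=0$ for all $n$. Let $G_n$ be the same set for the environment shifted by $n$. Put $g_n:=\max_{j\in G_n}u_n^j$, with $\max\emptyset:=0$.

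We claim that $G_0$ is a.s. empty. Fix the environment and start from a type $i\in G_0$. Generation $n$ a.s. contains at most one particle whose type $j$ has $u_n^j>0$, and this type must lie in $G_n$. Otherwise two particles of some generation would have infinite progeny with positive probability. Consequently
\begin{equation}
u_0^i\le g_n\,\PP_i(T>n\,|\,\Pi),\qquad i\in G_0. \label{single}
\end{equation}
In particular $g_0\le g_n$. These variables have the same law, so they are a.s. equal, and by ergodicity they equal a constant $g$. If $g>0$, letting $n\to\infty$ in (\ref{single}) gives $g=1$. Then a.s. $u_0^i=1$ for some $i$, which contradicts A2. The claim follows.

So a.s., for all large $n$, the difference (\ref{gap}) is positive for every $i$ with $u_0^i>0$. Hence there are $n$ and $\varepsilon>0$ for which the event $\{M_{0,n}u_n\ge e^{\varepsilon}u_0\}$ has probability $q>0$. Let $\nu_k$ count its occurrences among the environments shifted by $0,n,\dots,(k-1)n$. Iterating (\ref{gap}) gives
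\[
M_{0,kn}u_{kn}\ge e^{\varepsilon\nu_k}u_0.
\]
By the ergodic theorem $\nu_k/k\to q$ a.s. Since $u_0\ne0$ with positive probability, $\gamma\ge\varepsilon q/n>0$. $\square$

\section{Survival and growth}

Throughout this section (\ref{crit}) is assumed. Then $Y<\infty$ a.s., and $\EE V(\beta_N)<\infty$ by Lemmas \ref{LV} and \ref{Lbottle}. Fix $r\in(0,\gamma)$. In the \emph{thinned process} each child is retained independently with probability $e^{-r}$. Its maps are $\tilde F_n(u)=F_n(e^{-r}u)$, and (\ref{basic}) gives
\begin{equation}
\tilde F_{m,n}(u)\ge e^{-r(n-m)}F_{m,n}(u). \label{thin}
\end{equation}
We shall prove that even the thinned process survives.

Call a step \emph{mild} if all its finite costs are at most $\kappa$ and, in the case $\gamma<\infty$, its mean matrix has norm at most $e^\kappa$. Fix $\kappa>0$ and $p\in(0,1)$ such that, for each pattern of positive probability, a step is mild and has this pattern with probability at least $p$. Let $s$ be the length of $w_*$, and let $h$ be the largest length of the words $w_jw_*$. For an integer $\ell\ge s$, to be chosen later, put
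\[
\sigma:=\min\{n\ge\ell:\ R_{n-s}=A,\ \text{steps }n-s+1,\dots,n\text{ are mild and spell }w_*\}.
\]
Suppose that $m\ge\ell$, $j\in R_m$, and the steps following $m$ are mild and spell $w_jw_*$. Then $\sigma\le m+h$. Hence
\begin{equation}
\PP(\sigma\le m+h\,|\,f_1,\dots,f_m)\ge p^h,\qquad m\ge\ell. \label{window}
\end{equation}
So $\sigma$ is a stopping time with an exponential tail, and $R_\sigma=A$. Repeating the construction gives times $\sigma_0=0$, $\sigma_1=\sigma$, $\sigma_2,\dots$, which cut $\Pi$ into i.i.d. blocks.

With the first block we associate the random function
\[
H(x):=r\sigma-\log\min_{j\in A}\max_{i\in A}F^i_{0,\sigma}(e^{-x}e_j),\qquad x\ge0,
\]
and $H_k$ denotes its copy for the $k$th block. By (\ref{basic}), $H$ is nonnegative and nondecreasing, and $H(x+y)\le H(x)+y$ for $y\ge0$. By (\ref{thin}), the inequality $\max_{j\in A}u^j\ge e^{-x}$ implies $\max_{i\in A}\tilde F^i_{0,\sigma}(u)\ge e^{-H(x)}$. Therefore
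\begin{equation}
\max_{i\in A}\tilde F^i_{0,\sigma_k}(\one)\ge\exp\{-H_1\circ\dots\circ H_k(0)\}. \label{dual}
\end{equation}

\begin{lemma}\label{LH}
For every $\ell$ we have $H(0)<\infty$ a.s. and $\EE V(H(0))<\infty$.
\end{lemma}

\textbf{Proof.} Take a path attaining $\beta_\sigma$. Its costs are finite, because $R_\sigma\ne\emptyset$. At time $\sigma-s$ it visits a type $l\in R_{\sigma-s}=A$ with $\{l\}w_*\ne\emptyset$, so that $\{l\}w_*=A$. Its last $s$ edges can thus be redirected to any $j\in A$, each at a cost of at most $\kappa$. By (\ref{path}), $H(0)\le\sigma(\beta_\sigma+\kappa+r)$, and so
\begin{equation}
V(H(0))\le\sigma\big(V(\beta_\sigma)+V(\kappa+r)\big). \label{H0}
\end{equation}

Let $y\ge0$. By (\ref{cut}) and Lemma \ref{Lword}(c), the event $\{\beta_n>y\}$ is covered by at most $n^N$ events. Each of them depends only on the steps in a set $S$ with $|S|\le N$, and has probability $\PP(\beta_{|S|}>y)\le\PP(\beta_N>y)$.

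Condition on the steps in $S$. Among the windows $(\ell+kh,\ell+(k+1)h]$, $k\ge0$, contained in $[1,n-1]$, all but at most $N$ avoid $S$. The argument for (\ref{window}) applies to each window that avoids $S$. Hence
\[
\PP(\sigma\ge n\,|\,f_k,\,k\in S)\le c\,\theta^n,
\]
with constants $c$ and $\theta<1$ that do not depend on $n$ or $S$. It follows that
\[
\PP(\sigma=n,\ \beta_n>y)\le c\,n^N\theta^n\,\PP(\beta_N>y).
\]
Take $y=a-1$, multiply by $v_a$ and sum over $a\ge1$. We obtain
\[
\EE[V(\beta_n);\sigma=n]\le c\,n^N\theta^n\,\EE V(\beta_N).
\]
So the right-hand side of (\ref{H0}) is integrable. $\square$

Our aim is to find $\ell$, a function $W:[0,\infty)\to[0,\infty)$, and positive constants $c_1,\delta_1,x_1$ such that
\begin{equation}
\EE W(H(x))-W(x)\le
\begin{cases}
c_1,&0\le x\le x_1,\\
-\delta_1,&x>x_1.
\end{cases} \label{drift}
\end{equation}

\begin{lemma}\label{Lfin}
If $\gamma<\infty$ and $\ell$ is large enough, then (\ref{drift}) holds with $W(x)=x$.
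\end{lemma}

\textbf{Proof.} Here $\alpha$ is bounded, so Lemmas \ref{LV}(b) and \ref{LH} give $\EE H(0)<\infty$. As $H(x)-x\le H(0)$, the first line of (\ref{drift}) follows. Let $\hat M$ be the $A\times A$ submatrix of $M_{0,\sigma}$. By (\ref{basic}), as $x\to\infty$,
\[
x-H(x)\uparrow\Lambda-r\sigma,\qquad \Lambda:=\log\min_{j\in A}\max_{i\in A}\hat M(i,j).
\]
By monotone convergence it suffices to prove that $\EE\Lambda>r\EE\sigma$.

For $l\in A$, the $l$th row of $M_{\sigma-s,\sigma}$ is either zero or has all its entries in the columns $A$ between $e^{-s\kappa}$ and $e^{s\kappa}$. Since $R_{\sigma-s}=A$, any two entries in one row of $\hat M$ differ by a factor of at most $e^{2s\kappa}$. Thus
\begin{equation}
\Lambda\ge\log\|\hat M\|-2s\kappa-\log d. \label{rank}
\end{equation}
The variable $\log\|\hat M\|$ is integrable: it is at least $-H(0)$, and Wald's identity applies to its upper bound $\sum_{n\le\sigma}\log^+\|M_n\|$.

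Let $\hat M_k$ be the copy of $\hat M$ for the $k$th block. Recall that $R_{\sigma_k}=A$. So for $i\in A$ and $\sigma_k\le n<\sigma_{k+1}$,
\[
\log(M_{0,n}\one)^i\le\sum_{m=1}^k\log\|\hat M_m\|+\sum_{m=\sigma_k+1}^{\sigma_{k+1}}\log^+\|M_m\|.
\]
The last sums are i.i.d. and integrable, hence $o(k)$. The law of large numbers gives
\[
\limsup_{n\to\infty}n^{-1}\log(M_{0,n}\one)^i\le\EE\log\|\hat M\|\big/\EE\sigma\qquad\text{a.s.}
\]
On the other hand, for some type $j$ the analogous upper limit equals $\gamma$ with positive probability. By A1 and the independence of the steps, the upper limit for $i$ is then at least $\gamma$ with positive probability. Hence $\EE\log\|\hat M\|\ge\gamma\EE\sigma$, and (\ref{rank}) yields
\[
\EE\Lambda-r\EE\sigma\ge(\gamma-r)\ell-2s\kappa-\log d.
\]
This is positive for large $\ell$. $\square$

\begin{lemma}\label{Linf}
If $\gamma=\infty$, then (\ref{drift}) holds for suitable $\ell$ and $W$.
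\end{lemma}

\textbf{Proof.} For each type $i$ choose, by A1, a word $w_i'$ with $i\in Aw_i'$. Take $\ell\ge s$ larger than the sum of the lengths of $w_i'$ and $w_j$, for all $i,j$. We first show that
\begin{equation}
\PP(x-H(x)\ge y-c_0)\ge\delta\,\PP(D(x)\ge y),\qquad x\ge0,\ y>0, \label{boom}
\end{equation}
where $c_0:=(\kappa+r)(\ell+h)+\log d$ and $\delta:=p^{\ell+h}/d^2$.

By (\ref{basic}) there is a pair of types $i,j$, depending on $x$ and $y$, such that
\[
\PP\big(F^i(e^{-x}e_j)\ge e^{y-x}/d\big)\ge d^{-2}\,\PP(D(x)\ge y).
\]
Let $m$ be the length of $w_i'$, and consider the following event.
\begin{itemize}
\item The first $m$ steps are mild and spell $w_i'$.
\item Step $m+1$ satisfies $F^i_{m+1}(e^{-x}e_j)\ge e^{y-x}/d$.
\item The next steps are mild. They spell $w_j$, then a fixed word up to time $\ell$, and then $w_lw_*$ for a fixed $l\in R_\ell$.
\end{itemize}
On this event $j\in R_{m+1}$. So when $w_j$ is completed, the chain $R_n$ is in the state $A=\{j\}w_j$. In particular $R_\ell$ is nonrandom, and the event has probability at least $\delta\,\PP(D(x)\ge y)$. Moreover $\sigma\le\ell+h$, and every type in $R_\sigma=A$ is reached from $j$ by a path through the mild steps $m+2,\dots,\sigma$. Some type in $A$ is joined to $i$ through the first $m$ steps. By (\ref{path}) and (\ref{basic}), $H(x)\le x-y+c_0$. This proves (\ref{boom}).

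For $L\ge1$ put
\[
W(x):=\frac1L\int_{x-L-1}^{x-1}V(z)\,dz,\qquad \varepsilon:=\frac{V(L)}L.
\]
Since $\alpha$ is unbounded, Lemma \ref{LV}(b) shows that $\varepsilon\to0$ as $L\to\infty$. By Lemma \ref{LV}(a), for all real $x$ and $y\ge0$,
\[
0\le W(x+y)-W(x)\le\min(V(y),\varepsilon y).
\]
Hence
\begin{equation}
\EE\big[W(H(x))-W(x)\big]^+\le\EE\min\big(V(H(0)),\varepsilon H(0)\big). \label{up}
\end{equation}
By Lemma \ref{LH} and dominated convergence, this bound is finite and tends to $0$ as $L\to\infty$.

Fix $x>L+1$ and let $\psi(y):=W(x)-W(x-y^+)$. The function $\psi$ is nondecreasing, $\varepsilon$-Lipschitz, and zero for $y\le0$. Lemma \ref{LV}(d) gives $\EE\psi(D(x)+1)\ge1$. Using (\ref{boom}) we get
\begin{equation}
\EE\big[W(x)-W(H(x))\big]^+=\EE\psi(x-H(x))\ge\delta\,\EE\psi(D(x)-c_0)\ge\delta\big(1-\varepsilon(c_0+1)\big). \label{down}
\end{equation}
For large $L$, (\ref{up}) and (\ref{down}) give (\ref{drift}) with $x_1=L+1$ and $\delta_1=\delta/2$. $\square$

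\begin{lemma}\label{Lthin}
The thinned process survives.
\end{lemma}

\textbf{Proof.} We apply Foster's argument to the dual chain $\xi_0:=0$, $\xi_k:=H_k(\xi_{k-1})$. By (\ref{drift}),
\[
0\le\EE W(\xi_k)\le W(0)+\sum_{m<k}\big[(c_1+\delta_1)\PP(\xi_m\le x_1)-\delta_1\big].
\]
Hence $\limsup_k\PP(\xi_k\le x_1)\ge\delta_1/(c_1+\delta_1)$. The variable $\xi_k$ has the same law as $H_1\circ\dots\circ H_k(0)$. So, with $\tilde T$ the extinction moment of the thinned process, (\ref{dual}) gives
\[
\sum_{i\in A}\PP_i(\tilde T>\sigma_k)\ge e^{-x_1}\PP(\xi_k\le x_1).
\]
The left-hand side decreases to $\sum_{i\in A}\PP_i(\tilde T=\infty)$, which is therefore positive. $\square$

\textbf{Proof of Theorem \ref{Tmain}.} Necessity of (\ref{crit}) is contained in Lemmas \ref{Lnec1} and \ref{Lnec2}. Sufficiency follows from Lemma \ref{Lthin}, because the thinned process is a subpopulation of the original one. $\square$

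\textbf{Proof of Theorem \ref{Tgrowth}.} The thinned process is the cluster of the root in percolation with parameter $e^{-r}$. By Lemma \ref{Lthin}, $\PP_i(p_c\le e^{-r})>0$ for some $i$. The critical probability of a tree does not exceed that of any subtree, so A1 gives
\[
\eta:=\min_i\PP_i(p_c\le e^{-r})>0.
\]
Let $\mathcal{F}_n$ be generated by the first $n$ steps and the tree up to generation $n$. On $\{T>n\}$ we have $\PP_i(p_c\le e^{-r}\,|\,\mathcal{F}_n)\ge\eta$. By L\'evy's zero--one law, $p_c\le e^{-r}$ a.s. on $\{T=\infty\}$. Letting $r\uparrow\gamma$ we get $p_c\le e^{-\gamma}$ there.

For $q\in(p_c,1]$ the probability that the root percolates is positive, and it is at most $|Z_n|q^n$ for every $n$. Thus, a.s. on $\{T=\infty\}$,
\[
\liminf_{n\to\infty}n^{-1}\log|Z_n|\ge-\log p_c\ge\gamma.
\]
If $\gamma=\infty$, nothing more is needed. If $\gamma<\infty$, Markov's inequality and the Borel--Cantelli lemma show that $|Z_n|\le n^2\|M_{0,n}\|$ for all large $n$. So the upper limit is at most $\gamma$, and both inequalities are equalities. $\square$

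\section{Explicit forms of the criterion}\label{Sex}

We write $a_n\asymp b_n$ if the ratio stays between two positive constants for large $n$.

\textbf{Proof of Corollary \ref{Cor}.} In case (i), $\alpha$ is bounded and (\ref{bounds}) gives $C(n)\asymp n$. In case (ii), $\gamma=\infty$, and (\ref{bounds}) with Karamata's theorem gives $C(n)\asymp n/\alpha(n)$.

In case (iii), for $0<t\le1$,
\[
(1-e^{-1})\,\pi_{\lceil1/t\rceil}\le\|F(t\one)\|\le t\sum_{k=1}^{\lceil1/t\rceil}\pi_k.
\]
So there is a constant $c'$ such that, with positive probability, $D(b)\ge(1-\lambda_2)b-c'$ for all $b$. Hence $\gamma=\infty$, $\alpha(b)\asymp b$ and $V(n)=O(\log n)$. The upper bound gives $b-J(b)\ge\lambda_1b-c''$ a.s. for a constant $c''$. Thus the chain defining $V$ needs at least a constant times $\log n$ steps to descend from $n$. Therefore $C(n)\asymp\log n$. In all three cases Theorem \ref{Tmain} applies. $\square$

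In the examples, $L\ge2$ is an integer-valued random variable that belongs to the environment and is drawn afresh at each step. An \emph{$L$-lottery} yields $L$ children with probability $1/L$, and none otherwise.

\textbf{Example 1.} Let $d\ge2$. At each step draw $L$ and, independently, a uniformly distributed type $\iota$. A particle of type $i\ne\iota$ has exactly one child of its own type. For every other pair $(i,j)$, the type $j$ children of a type $i$ particle are given by an independent $L$-lottery. All entries of $M$ equal $1$, so $\gamma=\log d$ and $A=I$. Assumption A2 holds because $d$ successive values of $\iota$ may cover $I$.

If $\log L\le y$, then all entries of $B^y$ equal $1$. Otherwise $B^y$ is the identity matrix with its $\iota$th row set to zero. Annihilating $I$ takes at least $d$ steps of the second kind, and $d$ consecutive ones with distinct $\iota$ suffice. By (\ref{cut}), $\PP(\beta_N>y)$ lies between two positive multiples of $\PP(\log L>y)^d$. By Lemma \ref{Lbottle} and Corollary \ref{Cor}(i), the process survives if and only if
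\[
\int_0^\infty\PP(\log L>y)^d\,dy<\infty.
\]
Here $\max_i\PP_i(T>n\,|\,\Pi)=1$ for all $n<d$, so $N$ cannot be replaced by a number less than $d$. Nor is it necessary for survival that each type satisfy the second condition in (\ref{SWcond}), since this would amount to $\EE\log L<\infty$.

\textbf{Example 2.} Let $d=2$. At each step draw independent copies $L_1,L_2$ of $L$ and an independent uniform permutation $\varphi$ of the types. A type $i$ particle has $2L_i$ children of type $\varphi(i)$ with probability $1/L_i$, and none otherwise. Then $\gamma=\log2$, $A$ is a singleton, and the process survives if and only if $\EE\log L<\infty$. With $I$ in place of $A$, the variable $Y$ would be integrable under the weaker condition $\EE\min(\log L_1,\log L_2)<\infty$.

\textbf{Example 3.} Let $d=1$ and $\lambda\ge1$. With probability $1/2$ the offspring law of a step is an $L$-lottery. Otherwise draw $X$ with $\PP(X>x)=x^{-1/2}$, $x\ge1$, and put $k:=\lceil e^{X+X^\lambda}\rceil$. Each particle then has one child and, with probability $e^X/k$, another $k$ children. The pair $(M,f(0))$ equals $(1,1-1/L)$ or $(1+e^X,0)$, so its law does not depend on $\lambda$.

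For steps of the first kind $D\equiv0$. For steps of the second kind, $F(t)$ is within constant factors of $t+\min(te^X,e^{-X^\lambda})$, whence
\[
D(b)=\big(\min(X,b-X^\lambda)\big)^++O(1).
\]
This gives $\alpha(b)\asymp b^{1/(2\lambda)}$, and by (\ref{bounds}), $C(n)\asymp n^{1-1/(2\lambda)}$. The process survives if and only if
\[
\EE(\log L)^{1-1/(2\lambda)}<\infty.
\]
Thus two processes with the same associated random walk and the same probabilities $f_n(0)$ may lie on different sides of the criterion.

\end{document}
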